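\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,enumerate,fullpage}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{claim}[thm]{Claim}

\title{Essential connectivity and 2-dimensional global rigidity: a short proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Lov\'asz and Yemini proved that $6$-connected graphs are redundantly rigid in the plane. Gu, Meng, Rolek, Wang and Yu reached the same conclusion, and hence global rigidity, for $3$-connected essentially $9$-connected graphs and for $4$-connected essentially $6$-connected graphs. Their proof for $3$-connected graphs needs a long case analysis. We give short proofs of both theorems. The main step is to choose a cover of minimum value with as many members as possible. A single cut construction and an edge count then replace the case analysis.
\end{abstract}

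\maketitle

\section{Introduction}

Graphs in this paper are finite and simple, and rigidity always refers to the plane. A {\bf framework} $(G,p)$ consists of a graph $G=(V,E)$ and a map $p:V\to\mathbb{R}^2$. It is {\bf generic} if the $2|V|$ coordinates of $p$ are algebraically independent over $\mathbb{Q}$. We call $G$ {\bf globally rigid} if, for generic $p$, any framework $(G,q)$ with the same edge lengths as $(G,p)$ is congruent to $(G,p)$. We call $G$ {\bf rigid} if this holds for all $q$ close enough to $p$, and {\bf redundantly rigid} if the deletion of any one edge leaves a rigid graph.

We regard an edge as a set of two vertices. A {\bf cover} of $G$ is a family $\mathcal{X}$ of subsets of $V$, each of size at least two, such that every edge is contained in a member of $\mathcal{X}$. Put $\mu(X)=2|X|-3$, and call $\sum_{X\in\mathcal{X}}\mu(X)$ the {\bf value} of $\mathcal{X}$. The following two characterizations are the only outside results that we use.

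\begin{thm}[Lov\'asz and Yemini \cite{LY}]\label{cover}
A graph on $n\ge2$ vertices is rigid if and only if each of its covers has value at least $2n-3$.
\end{thm}

\begin{thm}[Connelly \cite{Con}, Hendrickson \cite{Hen}, Jackson and Jord\'an \cite{JJ05}]\label{global}
A graph on at least four vertices is globally rigid if and only if it is $3$-connected and redundantly rigid.
\end{thm}

Lov\'asz and Yemini \cite{LY} deduced from Theorem~\ref{cover} that $6$-connected graphs are redundantly rigid, and showed that $5$-connected graphs need not be rigid. Vill\'anyi \cite{Vil} extended their theorem to all dimensions. In the plane, weaker hypotheses are known to suffice. Jackson and Jord\'an \cite{JJ09} gave one in terms of cuts that contain both vertices and edges. Jackson, Servatius and Servatius \cite{JSS} allowed cuts of size four or five that split off only a few vertices.

Gu, Meng, Rolek, Wang and Yu \cite{GMRWY} worked with the following notion from \cite{LSWZ}, which permits many vertices of small degree. A graph $G$ is {\bf essentially $k$-connected} if it has more than $k$ vertices and, for every set $Z$ of fewer than $k$ vertices, at most one component of $G-Z$ contains an edge. They proved two theorems, the second being their main result.

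\begin{thm}[Gu et al.\ \cite{GMRWY}]\label{four}
If $G$ is $4$-connected and essentially $6$-connected, then $G$ is redundantly rigid and globally rigid.
\end{thm}

\begin{thm}[Gu et al.\ \cite{GMRWY}]\label{three}
If $G$ is $3$-connected and essentially $9$-connected, then $G$ is redundantly rigid and globally rigid.
\end{thm}

As they point out, adding an edge can destroy essential connectivity, so one cannot assume, as in \cite{LY}, that the members of a cover are cliques. Their proof of Theorem~\ref{three}, the only earlier one known to us, has two long parts. The first shows that in a counterexample every neighbor of a vertex of degree three has degree at least six, by constructing spanning minimally rigid subgraphs case by case. The second analyzes a member of the cover according to six types of vertices.

Our proof needs neither part. Among the covers of minimum value we take one with the most members. Each member is then an edge or induces a graph of minimum degree at least three. A member of the second kind still contains an edge after two of its vertices are deleted, and this is all that we need in order to apply essential connectivity. A short edge count shows that there is such a member.

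Several ingredients come from earlier work. Distributing the value of a cover among the vertices goes back to \cite{LY}; see \cite{JJV} for a general theory. From \cite{GMRWY} we take the discharging formulation, the allowance for one member with negative final charge, and the observation that deleting the neighborhoods of two adjacent vertices of small degree leaves an independent set. The properties in Claim~\ref{structure} are familiar for the components of the rigidity matroid (see \cite{JJ05}), and the weighing of vertices against edges in a cut follows \cite{JJ09}.

Section~2 sets up the cover for both theorems and proves Theorem~\ref{four}. Section~3 proves Theorem~\ref{three}. Section~4 recalls why $9$ cannot be replaced by $8$.

We write $n=|V|$, and use $N(v)$ and $d(v)$ for the neighborhood and the degree of a vertex $v$. For $X\subseteq V$, the subgraph induced by $X$ is $G[X]$, and its edge set is $E(X)$.

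\section{The proof of Theorem \ref{four}}

By Theorem~\ref{global}, only redundant rigidity has to be proved in either theorem. So let $G=(V,E)$ be a $3$-connected essentially $k$-connected graph that is not redundantly rigid. We keep $k$ arbitrary in Claims~\ref{structure} and~\ref{cut}.

For some edge $e$, Theorem~\ref{cover} gives a cover of $G-e$ of value at most $2n-4$. Adding $e$ to it yields a cover of $G$ with value at most $2n-3$ and with at least two members. Choose a cover $\mathcal{X}$ of $G$ whose value is minimum and which, subject to this, has \emph{as many members as possible}. Then
\begin{equation}\label{total}
\sum_{X\in\mathcal{X}}\mu(X)\le 2n-3.
\end{equation}
Moreover $V\notin\mathcal{X}$. Otherwise \eqref{total} would force $\mathcal{X}=\{V\}$, and the cover obtained from $G-e$ would be a better choice.

Call a member of $\mathcal{X}$ a {\bf bar} if it has two vertices, and a {\bf body} otherwise. By minimality, every bar is an edge.

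\begin{claim}\label{structure}
The cover $\mathcal{X}$ has the following properties.
\begin{enumerate}[(a)]
\item Every nonempty $\mathcal{Y}\subseteq\mathcal{X}$ satisfies $\sum_{Y\in\mathcal{Y}}\mu(Y)\le\mu(\bigcup\mathcal{Y})$. In particular, two members of $\mathcal{X}$ have at most one common vertex.
\item Every body induces a graph of minimum degree at least three. In particular, a body still contains an edge after at most two of its vertices are deleted.
\end{enumerate}
\end{claim}

\begin{proof}
(a) If the inequality failed, replacing the members of $\mathcal{Y}$ by their union would lower the value. For $\mathcal{Y}=\{X,Y\}$ the inequality reads $2|X\cap Y|\le3$.

(b) Suppose that a vertex $v$ of a body $X$ has at most two neighbors in $X$. Replace $X$ by $X-v$ and the edges of $G[X]$ at $v$. Since $\mu(X-v)=\mu(X)-2$, either the value drops, or it stays the same and the number of members grows. Both contradict the choice of $\mathcal{X}$.
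\end{proof}

A vertex is {\bf free}, {\bf private} or {\bf shared} if it lies in no body, exactly one body or at least two bodies, respectively. All edges at a free vertex are bars. For a body $X$, let $s(X)$ be the number of its shared vertices, and let $b(X)$ be the number of bars that contain a private vertex of $X$. If an edge leaves $X$, then either its end in $X$ is shared or the edge is one of these $b(X)$ bars. As $G$ is connected and $X\ne V$, we have
\begin{equation}\label{positive}
s(X)+b(X)\ge1.
\end{equation}

\begin{claim}\label{cut}
If there are at least two bodies, then every body $X$ has $s(X)\ge3$ or $s(X)+b(X)\ge k$.
\end{claim}

\begin{proof}
Assume $s(X)\le2$. Take a body $Y\ne X$, choosing one that meets $X$ if $s(X)>0$. Let $F$ be the set of bars contained in $X\cup Y$. By Claim~\ref{structure}(a), each of them joins $X-Y$ to $Y-X$, and the inequality for $\{X,Y\}\cup F$ gives
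\[
|F|\le 3-2|X\cap Y|.
\]
We use Claim~\ref{structure}(b) to pick edges $e\subseteq X$ and $f\subseteq Y$.
\begin{itemize}
\item If $s(X)=0$, then $X\cap Y=\emptyset$ and $|F|\le3$. Let $e$ avoid two bars of $F$ (all of them, if there are fewer), and let $f$ avoid the remaining one, if any.
\item If $s(X)>0$, then $|X\cap Y|=1$ and $|F|\le1$. Let $e$ avoid the shared vertices of $X$, and let $f$ avoid $X\cap Y$ and the bar in $F$, if any.
\end{itemize}
In both cases the ends of $e$ are private, $f$ is disjoint from $X$, and no bar meets both $e$ and $f$. Neither $e$ nor $f$ is a bar, by Claim~\ref{structure}(a). So every bar has an end outside $e\cup f$.

Let $Z$ consist of the shared vertices of $X$ together with one such end of each bar counted by $b(X)$. Then $Z$ avoids $e\cup f$ and meets every edge leaving $X$. Hence $e$ and $f$ lie in different components of $G-Z$, and $k\le|Z|\le s(X)+b(X)$.
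\end{proof}

Now let $G$ be $4$-connected and $k=6$. Since $|E|\ge2n$, it follows from \eqref{total} that not every edge is a bar, so there is a body. Give each $X\in\mathcal{X}$ the charge $\mu(X)$, and give the vertices no charge. Each body sends $2$ to each of its private vertices and $1$ to each of its shared vertices. Each bar sends $\frac12$ to each free end and $\frac12$ to the body of each private end.

Afterwards every vertex has charge at least $2$ and every bar has charge at least $0$. A body $X$ has charge $s(X)+\frac12b(X)-3$. This exceeds $-3$ by \eqref{positive}, and it is nonnegative by Claim~\ref{cut} unless $X$ is the only body. The total charge therefore exceeds $2n-3$, contrary to \eqref{total}. This proves Theorem~\ref{four}.

\section{The proof of Theorem \ref{three}}

Suppose that $G$ is a counterexample, and take $\mathcal{X}$ as in Section~2 with $k=9$. Note that $n\ge10$ and that all degrees are at least three.

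Call two edges {\bf distant} if they are disjoint and no edge joins them. If $uv$ is distant from an edge $f$, then $(N(u)\cup N(v))-\{u,v\}$ separates $uv$ from $f$, so this set has at least nine vertices. Thus
\begin{equation}\label{eleven}
d(u)+d(v)\ge11\quad\text{whenever the edge $uv$ is distant from some edge.}
\end{equation}

\begin{claim}\label{edges}
$|E|\ge2n-2$.
\end{claim}

\begin{proof}
Suppose that $|E|\le2n-3$. We first show that no two edges are distant. Since
\[
\sum_{xy\in E}\Big(\frac1{d(x)}+\frac1{d(y)}\Big)=n>\frac{|E|}2,
\]
some term exceeds $\frac12$. So there is an edge $xy$ with $d(x)=3$ and $d(y)\le5$. Put $D=d(x)+d(y)\le8$. By \eqref{eleven}, the set $V-(N(x)\cup N(y))$ is independent, and it has at least $n-D$ vertices. Counting the edges that meet this set and the $D-1$ edges that meet $\{x,y\}$, we get
\[
2n-3\ge|E|\ge3(n-D)+D-1\ge3n-17,
\]
so $n\le14$. If two edges were distant, then \eqref{eleven} would give $4n-6\ge2|E|\ge22+3(n-4)$, that is, $n\ge16$. Hence no two edges are distant.

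Let $R=V-N(x)-x$, so that $|R|=n-4$. For $v\in R$, let $a(v)$ be the number of vertices of $N(x)$ that are not adjacent to $v$, and let $d_R(v)$ be the degree of $v$ in $G[R]$. Then $d_R(v)\ge a(v)$, because $d(v)\ge3$. If $uv\in E(R)$, then every $z\in N(x)$ is adjacent to $u$ or $v$, because $xz$ and $uv$ are not distant. Thus $a(u)+a(v)\le3$, and summing over $E(R)$ gives
\[
3|E(R)|\ge\sum_{v\in R}a(v)d_R(v)\ge\sum_{v\in R}a(v)^2.
\]
Every integer $a$ satisfies $3-a+\frac13a^2=\frac73+\frac13(a-1)(a-2)\ge\frac73$. Therefore
\[
|E|\ge3+\sum_{v\in R}\big(3-a(v)\big)+|E(R)|\ge3+\frac73(n-4)=2n-3+\frac{n-10}3.
\]
It follows that $n=10$ and that equality holds throughout the last two displays. So $d_R(v)=a(v)\in\{1,2\}$ for all $v\in R$, and $d_R(u)+d_R(v)=3$ for all $uv\in E(R)$. Every component of $G[R]$ is then a path on three vertices. As $|R|=6$, there are two components, and they contain distant edges, a contradiction.
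\end{proof}

By Claim~\ref{edges} and \eqref{total}, not every edge is a bar. Fix a body $X_0$. Again give each $X\in\mathcal{X}$ the charge $\mu(X)$ and the vertices no charge, and move charge by the following rules.

\begin{enumerate}[(R1)]
\item Each body sends $2$ to each of its private vertices and $1$ to each of its shared vertices.
\item From each bar at one of its private vertices, a body $X$ takes $\frac13$ if $X\ne X_0$, and $\frac16$ if $X=X_0$.
\item A free vertex with at least two neighbors in $X_0$ takes $\frac56$ from each bar joining it to $X_0$, and $\frac13$ from each of its other bars.
\item A free vertex $v$ with at most one neighbor in $X_0$ takes $2/d(v)$ from each of its bars.
\end{enumerate}

\begin{claim}\label{bars}
Every bar ends with nonnegative charge.
\end{claim}

\begin{proof}
A bar $uv$ starts with charge $1$ and makes at most one payment at each end, either to that vertex or to its body. If one end lies in $X_0$, then the bar pays at most $\frac16+\frac56=1$. If neither end lies in $X_0$, then it pays at most $\frac13+\frac23=1$, unless (R4) applies to both ends.

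In that last case, at most two vertices of $X_0$ are adjacent to $u$ or $v$. By Claim~\ref{structure}(b), some edge in $X_0$ avoids them, and this edge is distant from $uv$. By \eqref{eleven}, either both of $d(u),d(v)$ are at least $4$, or one is $3$ and the other is at least $8$. Hence $2/d(u)+2/d(v)\le1$.
\end{proof}

Every vertex ends with charge at least $2$. This is immediate under (R1) and (R4), and a vertex under (R3) receives at least $\frac56+\frac56+\frac13=2$. A body $X\ne X_0$ ends with
\[
(2|X|-3)-2\big(|X|-s(X)\big)-s(X)+\tfrac13b(X)=s(X)+\tfrac13b(X)-3,
\]
which is nonnegative by Claim~\ref{cut}. In the same way $X_0$ ends with $s(X_0)+\frac16b(X_0)-3$, which exceeds $-3$ by \eqref{positive}. Together with Claim~\ref{bars}, this gives
\[
\sum_{X\in\mathcal{X}}\mu(X)>2n-3,
\]
contrary to \eqref{total}. This proves Theorem~\ref{three}.

\section{Examples that are $3$-connected and essentially $8$-connected but not rigid}

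The $5$-connected examples in \cite{LY} show that the constant $6$ in Theorem~\ref{four} cannot be lowered, and Gu et al.\ \cite[Section~4]{GMRWY} showed the same for the constant $9$ in Theorem~\ref{three}. For completeness we verify an explicit instance of their construction.

Let $H$ be a $2$-connected cubic graph on $h\ge8$ vertices. For each vertex $v$ of $H$, take a set $A_v$ of four new vertices. For each edge $uv$ of $H$, take a new copy of $K_8$ and join it to $A_u\cup A_v$ by a perfect matching. The resulting graph $G$ has $n=16h$ vertices and minimum degree three. The $\frac32h$ cliques and the $12h$ matching edges form a cover of value
\[
13\cdot\tfrac32h+12h=2n-\tfrac12h<2n-3,
\]
so $G$ is not rigid by Theorem~\ref{cover}.

Let $Z$ be a set of at most seven vertices of $G$. The stars centered at the vertices of the sets $A_v$ are pairwise disjoint. So for every $v\in V(H)$, with at most one exception, $Z$ misses one of the four stars centered in $A_v$. This star joins the three cliques that correspond to the edges at $v$. Since $H$ is $2$-connected, all clique vertices outside $Z$ lie in one component of $G-Z$. Every edge of $G$ has an end in a clique, so any other component is a single vertex, and there is no such component if $|Z|\le2$. Thus $G$ is $3$-connected and essentially $8$-connected.

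\end{document}
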